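\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\proofname}{\upshape\bfseries Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\head}[1]{\vspace{0.7ex}\noindent\textbf{#1}}

\title{Tame Lyapunov functionals of the Navier--Stokes equations are supercritical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-7ex}

\begin{abstract}
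We show that if the integral of a non-negative function $f(u,\nabla u,\ldots,\nabla^k u)$ does not increase along solutions of the three-dimensional Navier--Stokes equations, and $f$ satisfies a Markov-type inequality, then $f$ has order at most one and equals $\alpha|u|^2+O(|\nabla u|)$. Hence no such functional controls a critical or subcritical norm.
\end{abstract}

\section{Introduction}

The value of an a priori bound for an evolution equation is decided by scaling. The Navier--Stokes system
\begin{align}
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u\,,\qquad \operatorname{div}u=0\,,\qquad x\in\R^3
\label{NS}
\end{align}
admits the symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$. A quantity is called subcritical, critical, or supercritical according to whether it grows, stays the same, or tends to zero as $\lambda\to\infty$. A bound on the critical $L^3$-norm prevents singularities~\cite{ESS}. The kinetic energy, on which Leray's theory~\cite{Leray} rests, is multiplied by $\lambda^{-1}$.

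Does~\eqref{NS} have a coercive monotone quantity that is critical or subcritical? The problem of finding a priori bounds stronger than those supplied by Noether's theorem was posed for supercritical equations in general by S.~Klainerman~\cite{Klainerman}. For~\eqref{NS}, T.~Tao~\cite{Tao} lists the discovery of such a quantity among the few possible routes to global regularity. The first place to look is among local functionals
\begin{align}
F[u]=\int_{\R^3}f(u,\nabla u,\ldots,\nabla^ku)\,dx\,,\qquad f\geqslant0\,.
\label{Functional}
\end{align}

Conserved local functionals are well understood. They were described for the Navier--Stokes equations in~\cite{GY}, and for the Euler equations in~\cite{Serre} (first order) and~\cite{Shev} (any order). These results do not cover monotone functionals, which are governed by an inequality instead of a linear determining equation. The difference is real: P.~Constantin's estimate of the vorticity in $L^1$~\cite{Constantin} amounts to the monotonicity of the integral of
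\begin{align}
|u|^2+\nu\,|\curl u|\,.
\label{Const}
\end{align}
A particular candidate can be refuted by a suitable choice of initial data, but we are not aware of a result that treats densities of any order with a general dependence on the directions of $u,\nabla u,\ldots$

In this paper, we answer the question in the negative for all functionals~\eqref{Functional} with tame densities. Tameness is the Markov inequality familiar for polynomials (Definition~\ref{DefTame}). It holds, for example, for finite sums of locally Lipschitz terms that are homogeneous in each of $u,\nabla u,\ldots,\nabla^ku$. We prove that the tame density of a non-increasing functional involves no derivatives of order two or more and satisfies
\begin{align*}
\bigl|f(u,\nabla u)-\alpha|u|^2\bigr|\leqslant C\alpha\,|\nabla u|
\end{align*}
for some constants $\alpha,C\geqslant0$. Thus, up to a factor, \eqref{Const} is the largest of all such densities. Nonlocal functionals, including those that contain the pressure, are outside the scope of the paper.

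The proof begins with a passage to the Euler equations. For polynomial Lyapunov functions of fluid models, the role of the inviscid terms at large amplitudes is discussed in~\cite{GC}. We then lower the order of the density using Kelvin waves on affine flows~\cite{CC}. Waves superposed on other waves were studied in~\cite{LF}, and a cascade of layers is used to produce growth in~\cite{CMZ}. The use of potential flows as controls is borrowed from J.-M.~Coron~\cite{Coron}, and iterated envelopes along rank-one lines come from the theory of laminates~\cite{Muller}.

Section~\ref{Section2} contains the definitions and the formulae for Kelvin waves. In Section~\ref{Section3}, we show that the energy is the only tame Lyapunov density of the Euler equations. Section~\ref{Section4} deduces the main result, Theorem~\ref{TheoNS}, and also excludes monotonicity formulae with decaying weights. Two auxiliary arguments are placed in the appendices.

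All vector fields below are smooth in $x$. Repeated tensor indices are summed, and $B_R$ is the open ball $|x|<R$.

\section{\label{Section2}Notation and basic concepts}

\subsection{Jets and densities}

Let $\D$ be the space of compactly supported divergence-free vector fields on $\R^3$. Denote by $J_j$ the space of tensors $\nabla^ju(0)$, $u\in\D$, with the Euclidean norm. Then $J_0=\R^3$, and $J_1$ consists of the trace-free matrices $A_{il}=\partial_lu^i$. The jet $j^ku=(u,\nabla u,\ldots,\nabla^ku)$ takes values in
$$
J^k=J_0\oplus\ldots\oplus J_k\,.
$$
For $z=(z_0,\ldots,z_k)\in J^k$, we put $|z|=\max_j|z_j|$ and $Q=\{|z|\leqslant1\}$.

At any point, each element of $J^k$ is the jet of a unique divergence-free polynomial field $\pi$ of degree at most $k$. Cutting off a vector potential, one obtains a field $\bar\pi\in\D$ that depends linearly on $\pi$ and coincides with it on a prescribed ball.

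\head{Densities.} A \emph{density} is a locally Lipschitz function $f\colon J^k\to[0,\infty)$ with $f(0)=0$. For $r=(r_0,\ldots,r_k)$ with positive entries, we set
$$
f_r(z)=f(r_0z_0,\ldots,r_kz_k)\,,\qquad M_f(r)=\max_Q f_r\,.
$$
The notation $r\geqslant1$ means that all $r_j\geqslant1$.

\begin{definition}\label{DefTame}
A density $f$ is \emph{tame} if there is a constant $\kappa\geqslant1$ such that, for all $r\geqslant1$,
\begin{align}
|f_r(z)-f_r(z')|\leqslant\kappa\,M_f(r)\,|z-z'|\,,\qquad z,z'\in Q\,.
\label{Markov}
\end{align}
\end{definition}

\begin{example}
Let a density be a finite sum of locally Lipschitz terms of any sign, each of which is positively homogeneous in every $z_j$. Then all the $f_r$ lie in one finite-dimensional space, and~\eqref{Markov} follows. This covers non-negative polynomials, the densities $|\nabla^ju|^s$ with $s\geqslant1$, and the critical densities
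$$
|u|^3,\qquad |u||\nabla u|\,,\qquad |\curl u|^{3/2},\qquad |\nabla^2u|\,.
$$
It also covers $|\nabla u|^{3/2}\phi(\nabla u/|\nabla u|)$ for any Lipschitz $\phi\geqslant0$, however small its support. Sums and maxima of tame densities are tame. So is $\Theta\circ f$ if $f$ is tame and $\Theta\geqslant0$ is convex with $\Theta(0)=0$ and $\Theta(2s)\leqslant C\Theta(s)$. This allows logarithmic factors.
\end{example}

\begin{proposition}\label{PropTame}
Let $f\neq0$ be a tame density.
\begin{enumerate}
\item[(a)] For each $R\geqslant1$, there is $C_R$ such that $0<M_f(Rr)\leqslant C_RM_f(r)$ for all $r\geqslant1$.
\item[(b)] The functions $f_r/M_f(r)$, $r\geqslant1$, are uniformly Lipschitz on bounded sets. Any sequence of them has a subsequence that converges locally uniformly to a tame density $g$ with $\max_Qg=1$.
\item[(c)] If $f$ is not a function of $z_0,\ldots,z_{m-1}$ alone, then $M_f(r)\geqslant c\min_{j\geqslant m}r_j$ for some $c>0$ and all $r\geqslant1$.
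\end{enumerate}
\end{proposition}

\begin{proof}
Put $q=(1-1/(2\kappa))^{-1}$. By~\eqref{Markov}, $M_f(qr)-M_f(r)\leqslant M_f(qr)/2$, i.e., $M_f(qr)\leqslant2M_f(r)$. Iteration gives~(a). Statement~(b) follows from~(a), \eqref{Markov}, and the Arzel\`a--Ascoli theorem. For~(c), take points $z,z'$ that differ only in the components with $j\geqslant m$ and satisfy $f(z)\neq f(z')$. If $R\geqslant\max\{1,|z|,|z'|\}$, then $|f(z)-f(z')|\leqslant2\kappa M_f(Rr)/\min_{j\geqslant m}r_j$, and it remains to use~(a).
\end{proof}

\subsection{Lyapunov densities}

Let $\PP$ be the orthogonal projection of $L^2$ onto divergence-free fields, and let $\Gamma=1/(4\pi|x|)$. For $u\in\D$, we put
$$
p_u=\partial_i\partial_l\,\Gamma*(u^iu^l)\,,\qquad E(u)=-\PP(u\cdot\nabla u)=-u\cdot\nabla u-\nabla p_u\,,\qquad \N_\nu(u)=\nu\Delta u+E(u)\,.
$$
At infinity, $\nabla^jE(u)=O(|x|^{-4-j})$. Hence $\N_\nu(u)$ has finite norm $\|h\|=\int|j^kh|\,dx$. We denote the integrals~\eqref{Functional} of densities $f$, $f_n$, $g$ by $F$, $F_n$, $G$. On sets bounded in $C^k$, they are Lipschitz with respect to this norm.

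\begin{definition}\label{DefLyap}
Let $\nu\geqslant0$. A density $f$ is a \emph{$\nu$-Lyapunov density} if, for every $u\in\D$,
\begin{align}
\limsup_{\tau\to0+}\frac{F[u+\tau\N_\nu(u)]-F[u]}{\tau}\leqslant0\,.
\label{Lyap}
\end{align}
\end{definition}

This condition holds if $F$ does not increase along the local classical solutions of~\eqref{NS} with data in $\D$. It also holds if the integral of $f$ over a period cell does not increase along periodic solutions, whatever the period. Both statements are checked in Appendix~\ref{App:B}. No other form of monotonicity is used.

\head{Scaling.} The substitution $u(x)=Uv(\lambda x)$ shows that if $f$ is a $\nu$-Lyapunov density, then
\begin{align}
f_r\,,\quad r=(U,U\lambda,\ldots,U\lambda^k)\,,\quad\text{is a $(\nu\lambda/U)$-Lyapunov density.}
\label{Scaling}
\end{align}
Finite sums and positive multiples of $\nu$-Lyapunov densities are again $\nu$-Lyapunov.

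\begin{proposition}\label{PropLimit}
Let $f_n$ be $\nu_n$-Lyapunov densities that are uniformly Lipschitz on bounded sets. If $\nu_n\to0$ and $f_n\to g$ locally uniformly, then $g$ is a $0$-Lyapunov density.
\end{proposition}

\begin{proof}
Take $u,h\in\D$. Let $L$ be a common Lipschitz constant of the $f_n$ on $\{|z|\leqslant\max|j^ku|+1\}$. For small $s$, the upper right derivative of $s\mapsto F_n[u+sh]$ is at most $L\|h-\N_{\nu_n}(u+sh)\|$, by~\eqref{Lyap}. Integrating and letting $n\to\infty$, we get
$$
G[u+\tau h]-G[u]\leqslant L\int_0^\tau\|h-E(u+sh)\|\,ds\,.
$$
Therefore, the left-hand side of~\eqref{Lyap} for $g$ and $\nu=0$ is at most $2L\|h-E(u)\|$. This number can be made arbitrarily small (see Appendix~\ref{App:B}).
\end{proof}

\subsection{Some formulae for affine flows and waves}

\head{Affine flows.} An \emph{affine flow} on a time interval $[0,T]$ is a field
$$
v=\dot X(t)+A(t)\bigl(x-X(t)\bigr)\,,\qquad A(t)\in J_1\,,
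$$
such that $\dot A+A^2$ is symmetric. Equivalently, $v_t+v\cdot\nabla v$ is a gradient. Here and below, the dependence of fields on $t$ is continuous and piecewise smooth. Write $Ax=Sx+\frac12\,\omega\times x$ with a symmetric $S$. Then the condition reads $\dot\omega=S\omega$. The trajectory $X(t)$ and the trace-free strain $S(t)$ are arbitrary.

\head{Kelvin waves.} A \emph{Kelvin wave} on $A(t)$ is a solution of
\begin{align}
\dot\xi=-A^{\top}\xi\,,\qquad \dot a=-Aa+\mu\,\xi\,,\qquad \mu=\frac{2\,\xi\cdot Aa}{|\xi|^2}\,,
\label{Kelvin}
\end{align}
with $\xi\neq0$ and $a\cdot\xi=0$. The last relation is preserved by~\eqref{Kelvin}. A Kelvin wave exists on the whole interval for any data at $t=T$. Its vorticity amplitude $b=\xi\times a$ satisfies
\begin{align}
\dot b=Ab+(\omega\cdot\xi)\,\frac{b\times\xi}{|\xi|^2}\,.
\label{KelvinB}
\end{align}
The matrix $D=a\otimes\xi$ has the norm $|b|$ and belongs to the cone $\Lambda=\{a\otimes\xi\colon a\cdot\xi=0\}$, which spans $J_1$. Since
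\begin{align}
\frac{d}{dt}(A\pm D)+(A\pm D)^2=\dot A+A^2\pm\mu\,\xi\otimes\xi\,,
\label{Child}
\end{align}
the matrices $A\pm D$ are again gradients of affine flows.

We need two special motions.

\head{Impulses.} Let $P=e^{-S_0}$ be a positive symmetric matrix with determinant $1$, and let $S_*$ be symmetric and trace-free. Fix $\beta\in C_c^\infty(0,1)$ with integral $1$, and put
$$
S(t)=T^{-1}\beta(t/T)\,S_0+(t/T)\,S_*\,,\qquad 0\leqslant t\leqslant T\,.
$$
Thus $S(0)=0$ and $S(T)=S_*$. In the time $t/T$, all terms of the equations for $\omega,\xi,b$ are $O(T)$, except those containing $S_0$. Hence, for given final values $(\omega_*,\xi_*,b_*)$,
\begin{align}
(\omega,\xi,b)(0)\to(P\omega_*,\,P^{-1}\xi_*,\,Pb_*)\qquad\text{as}\quad T\to0\,.
\label{Impulse}
\end{align}
The convergence is uniform when $P$, $S_*$, and the final values range over compact sets with $\xi_*\neq0$.

\head{Revolutions.} Let $S=0$ and $\omega\neq0$. After the time $4\pi/|\omega|$, the vector $\xi$ returns to its initial value. According to~\eqref{KelvinB}, $b$ has then turned about $\xi$ through the angle $-4\pi\cos\angle(\omega,\xi)$.

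\head{Localized waves.} Let $(\xi,a)$ be a Kelvin wave on an affine flow $v$. Take a periodic function $H$ of one variable and a function $\chi(t,x)$, compactly supported in $x$, that is transported by $v$. The phase $\Phi=\xi\cdot(x-X)$ is transported by $v$ as well. For $\delta>0$ and large $N$, put
\begin{align}
w=\frac{\delta}{N}\curl\bigl(\chi\,H(N\Phi)\,e\bigr)=\delta\chi H'(N\Phi)\,a+\frac{\delta}{N}H(N\Phi)\,\nabla\chi\times e\,,\qquad e=\frac{a\times\xi}{|\xi|^2}\,.
\label{Wave}
\end{align}
Let $O_N(\varepsilon)$ stand for a field supported in a fixed ball whose derivatives of each order $j\geqslant0$ in $x$ are $O(\varepsilon N^j)$. Using~\eqref{Kelvin} and $a\cdot\xi=0$, one finds
\begin{align}
w_t+v\cdot\nabla w+w\cdot\nabla v=\nabla\Bigl(\frac{\delta}{N}\,\mu\chi H(N\Phi)\Bigr)+O_N(\delta/N)\,,\qquad w\cdot\nabla w=O_N(\delta^2)\,.
\label{WaveError}
\end{align}

\head{Residuals.} For a path $w(t)\in\D$, the \emph{residual} of $v+w$ is
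$$
\rho=\PP\,(w_t+v\cdot\nabla w+w\cdot\nabla v+w\cdot\nabla w)\,.
$$
The operator $\PP$ annihilates gradients and commutes with derivatives. So a term $O_N(\varepsilon)$ contributes $O(\varepsilon N^j)$ to $\|\nabla^j\rho\|_{L^2}$.

\section{\label{Section3}An inviscid Lyapunov density is a multiple of the energy}

The goal of this section is to prove that every tame $0$-Lyapunov density has the form $\alpha|u|^2$. We remove its dependence on the higher derivatives, then on the gradient, and finally determine its dependence on the velocity.

An affine flow has infinite energy and is driven by a pressure imposed from infinity. Nevertheless, it can be used as a test solution at a bounded cost. The point of the next lemma is that this cost does not depend on the derivatives of a perturbation carried by the flow.

\begin{lemma}\label{LemmaCost}
Let $g$ be a $0$-Lyapunov density, and let $v$ be an affine flow on $[0,T]$. Consider a path $w(t)\in\D$ such that $|w|\leqslant1$ and $\operatorname{supp}w(t)\subset\Omega_t\subset B_R$. Let $L_j$ bound $|\partial g/\partial z_j|$ in a neighborhood of the set of jets of $v+w$ over $[0,T]\times\overline{B}_{2R}$. Then
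$$
\int_{\Omega_T}g\bigl(j^k(v+w)\bigr)\big|_{t=T}\,dx\leqslant\int_{\Omega_0}g\bigl(j^k(v+w)\bigr)\big|_{t=0}\,dx+C+C\sum_{j=0}^kL_j\sup_t\|\nabla^j\rho\|_{L^2}\,.
$$
Here $C$ depends only on $g$, $R$, $T$, and an upper bound for $|X|,|\dot X|,|\ddot X|,|A|,|\dot A|$.
\end{lemma}

\begin{proof}
We extend polynomial fields from $B_{6R}$ to elements of $\D$, as in Section~\ref{Section2}. On $B_{6R}$, the field $\bar v_t-E(\bar v)$ is a divergence-free gradient. Thus
$$
\bar v_t-E(\bar v)=-\nabla\varphi\,,\qquad \Delta\varphi=0\,,\qquad\varphi(t,0)=0\,.
$$
The function $\varphi$ depends linearly on the coefficients of $v_t$ and the pairwise products of the coefficients of $v$. So it stays in a bounded subset of a fixed finite-dimensional space.

Fix $t$. By Lemma~\ref{LemmaPressure} in Appendix~\ref{App:A}, there is a random field $Y\in\D$ with the following properties. It vanishes near $\overline B_{2R}$, its support and all its derivatives are uniformly bounded, its law is invariant under $Y\mapsto-Y$, and the mean of $p_Y$ equals $\varphi$ on $B_{2R}$. The map $E$ is quadratic, so the mixed terms cancel in the mean. Consequently, for any $u\in\D$,
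\begin{align}
\text{the mean of }E(u+Y)\text{ equals }E(u)-\nabla\varphi\ \text{ on }B_{2R}\,.
\label{Mean}
\end{align}

Take $u=\bar v+w+\bar\pi$, where $\pi$ is a small divergence-free polynomial field of degree at most $k$, independent of $t$. By the theorems of Rademacher and Fubini, for almost every $\pi$, the function $g$ is differentiable at $j^ku(t,x)$ for almost all $(t,x)\in[0,T]\times B_{2R}$. We consider only such $\pi$.

Apply~\eqref{Lyap} to $u+Y$. Outside $B_{2R}$, this field does not involve $w$. There, $E(u+Y)$ depends on $w$ only through the pressure of a bounded stress supported in $B_R$. Hence the integral of $|j^kE(u+Y)|$ over the complement of $B_{2R}$ is at most $C$, and this region contributes at least $-C$ to the difference quotient in~\eqref{Lyap}. On $B_{2R}$, we use dominated convergence. For almost every $t$, the result is
$$
\int_{B_{2R}}dg(j^ku)\cdot j^kE(u+Y)\,dx\leqslant C\,.
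$$
Taking the mean and using~\eqref{Mean}, we obtain
$$
\frac{d}{dt}\int_{B_{2R}}g(j^ku)\,dx\leqslant C+\int_{B_{2R}}dg(j^ku)\cdot j^k\bigl(u_t-E(u)+\nabla\varphi\bigr)\,dx\,.
$$
As $\pi\to0$, the field $u_t-E(u)+\nabla\varphi$ tends to $\rho$ in $C^k(B_{2R})$, uniformly in $t$. We integrate in $t$ and pass to the limit. On $B_{2R}\setminus\Omega_t$, the integrand is $g(j^kv)$, whose contribution can be absorbed in $C$.
\end{proof}

\begin{lemma}\label{LemmaHigher}
A tame $0$-Lyapunov density $g$ does not depend on $z_2,\ldots,z_k$.
\end{lemma}

\begin{proof}
Assume the contrary, and put
$$
r=(1,\,1,\,N^{1/2},\,N^{3/2},\ldots,\,N^{k-3/2})\,.
$$
By Proposition~\ref{PropTame}, $M_g(r)\to\infty$, and along a sequence $N\to\infty$, the functions $g_r/M_g(r)$ converge to a density $h\neq0$. Since $r_0=r_1=1$, we have $h(z_0,z_1,0,\ldots,0)=0$.

\emph{Choice of the final data.} Given pairs of orthogonal vectors $(\xi_i,a_i)$, $i=1,\ldots,m$, and $\theta\in(\R/2\pi\mathbb{Z})^m$, define $Z(\theta)=(Z_2,\ldots,Z_k)$ by
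$$
Z_j=\sum_{i=1}^m\cos^{(j)}(\theta_i)\;a_i\otimes\xi_i^{\otimes j}\,.
$$
By Fourier inversion, the jets of divergence-free plane waves span $J^k$. Hence every element of $J_2\oplus\ldots\oplus J_k$ has this form. We can therefore choose $c\in\R^3$, $A_*\in J_1$, and the pairs $(\xi_i,a_i)$ so that the mean $\gamma$ of $h(c,A_*,Z(\theta))$ over $\theta$ is positive.

This property survives small changes of the data. Put $P=\operatorname{diag}(2,2,1/4)$, and let $\omega$ be the vorticity of $A_*$. We may assume that $\omega\neq0$ and that the following generic conditions hold.
\begin{enumerate}
\item The vectors $\xi_i$ are linearly independent over $\mathbb{Q}$, and none is parallel to the third axis.
\item The numbers $1,\cos\angle(\omega,\xi_1),\ldots,\cos\angle(\omega,\xi_m)$ are linearly independent over $\mathbb{Q}$. The same is true for $P\omega$ and $P^{-1}\xi_i$ in place of $\omega$ and $\xi_i$.
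\end{enumerate}

\emph{Making the initial waves small.} Consider all affine flows with $S(0)=0$ and $A(T)=A_*$, where $T$ is arbitrary, together with the Kelvin waves that end at $(\xi_i,a_i)$. Let $\mathcal{R}$ be the closure of the set of their initial states $(\omega,\xi_i,b_i)(0)$ in the region where all $\xi_i\neq0$. An impulse with the identity matrix shows that $\mathcal{R}$ contains the final state $(\omega,\xi_i,b_i)$.

Running any fixed strain history backward defines a continuous map of states. If the strain vanishes at both ends, this map preserves $\mathcal{R}$. Hence so do the limiting maps~\eqref{Impulse} for $P$ and $P^{-1}$. By condition~2 and Kronecker's theorem, revolutions allow us to turn each $b_i$ about $\xi_i$ through its own arbitrary angle without leaving $\mathcal{R}$. This can be done both before and after the application of $P$.

The restriction of $P$ to $\xi_i^\perp$ has singular values $2$ and $s_i<2$. Turn each $b_i$ to the least stretched direction and apply $P$. Then turn it to the image of the most stretched direction and apply $P^{-1}$. This cycle restores $\omega$ and all $\xi_i$, and multiplies $|b_i|$ by $s_i/2$. Repeating it, we find that $(\omega,\xi_i,0)\in\mathcal{R}$.

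Thus, for any $\varepsilon\in(0,1)$, one of our flows satisfies
\begin{align}
|A(0)|\leqslant|A_*|+1\,,\qquad \sum_i|a_i(0)|\,|\xi_i(0)|^j\leqslant\varepsilon\,,\qquad j=2,\ldots,k\,.
\label{SmallWaves}
\end{align}

\emph{The contradiction.} For this flow, take $X(t)=(t-T)c$. Let $\Omega_T=B_\varrho$, and transport this ball by $v$. Choose $0\leqslant\chi\leqslant1$ so that $\chi(T,\cdot)$ is supported in $B_\varrho$ and equals $1$ on $B_{\varrho/2}$. Let $w$ be the sum of the $m$ fields~\eqref{Wave} with $H=\sin$ and $\delta=N^{-3/2}$. Then $w$ and $\nabla w$ tend to zero, while
$$
\nabla^jw/r_j=\chi\,Z_j(N\Phi_1,\ldots,N\Phi_m)+O(N^{-1})\,,\qquad j\geqslant2\,,
$$
where $Z_j$ is formed from $\xi_i(t)$ and $a_i(t)$.

The interaction of different waves is $O_N(\delta^2N)=O_N(N^{-2})$. Together with~\eqref{WaveError}, this gives $\|\nabla^j\rho\|_{L^2}=O(N^{j-2})$. By Proposition~\ref{PropTame}, one can take $L_j=O(M_g(r)/r_j)$. So both error terms in Lemma~\ref{LemmaCost} are $o(M_g(r))$. Divide the inequality of that lemma by $M_g(r)$ and let $N\to\infty$.

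By condition~1 and the Riemann--Lebesgue lemma, the final phases $N\Phi_i$ are equidistributed. Hence, if $\varrho$ is small, the limit of the left-hand side is at least $\gamma|B_{\varrho/2}|/2$. For small $\varrho$, we also have $|v|\leqslant|c|+1$ on $\Omega_0$. Since $h$ is locally Lipschitz and vanishes for $z_2=\ldots=z_k=0$, \eqref{SmallWaves} bounds the upper limit of the right-hand side by $C'\varepsilon|B_\varrho|$. Here $C'$ depends only on $h$, $c$, and $A_*$. We conclude that $\gamma\leqslant16C'\varepsilon$ for every $\varepsilon$, which is impossible.
\end{proof}

This argument does not extend to $z_1$, because waves with large gradients interact strongly. We superpose them at separated scales instead.

\begin{definition}
A \emph{tree of depth $m$} with root $A\in J_1$ is a family of matrices $A_\sigma$, indexed by the words $\sigma$ of length at most $m$ in the letters $+$ and $-$, such that
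$$
A_\varnothing=A\,,\qquad A_{\sigma\pm}=A_\sigma\pm D_\sigma\,,\qquad D_\sigma\in\Lambda\,.
$$
A \emph{moving tree} over an affine flow is a path of trees with root $A(t)$ in which each $D_\sigma(t)$ is the matrix of a Kelvin wave on $A_\sigma(t)$.
\end{definition}

By~\eqref{Child}, every tree with root $A(T)$ is the final value of a moving tree.

\begin{lemma}\label{LemmaTree}
Let $g(z_0,z_1)$ be a $0$-Lyapunov density, and let $v$ be an affine flow. Suppose that $\Omega_T$ is a ball and that the sets $\Omega_t$, transported by $v$, lie in $B_R$. Then, for every moving tree of depth $m$,
$$
2^{-m}\sum_{|\sigma|=m}\int_{\Omega_T}g\bigl(v(T,x),A_\sigma(T)\bigr)\,dx\leqslant2^{-m}\sum_{|\sigma|=m}\int_{\Omega_0}g\bigl(v(0,x),A_\sigma(0)\bigr)\,dx+C\,.
$$
Here $C$ is the constant of Lemma~\ref{LemmaCost}. In particular, it does not depend on the tree.
\end{lemma}

\begin{proof}
We claim that, for each $\eta>0$, there is a path $w(t)\in\D$ supported in $\Omega_t$ such that:
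\begin{enumerate}
\item $|w|\leqslant\eta$, $\|\rho\|_{H^1}\leqslant\eta$, and $|\nabla w|$ is bounded by a constant depending only on the tree;
\item for each word $\sigma$ of length $m$, there are finitely many connected open subsets of $\Omega_t$, transported by $u=v+w$, on which $\nabla u=A_\sigma(t)$;
\item all these sets are disjoint, and for each $\sigma$, their total volume is at least $(1-\eta)2^{-m}|\Omega_t|$.
\end{enumerate}

For $m=0$, take $w=0$. To add a level, consider one of the sets already constructed. On it, $u$ coincides with an affine flow with gradient $A_\sigma$. Add the wave $w'$ given by~\eqref{Wave} for this flow and $D_\sigma=a\otimes\xi$, with $\delta=1/N$. We choose $0\leqslant\chi\leqslant1$ supported in the set and equal to $1$ on nearly all of it. We choose $H$ so that $|H''|\leqslant1$ and $H''$ takes each of the values $\pm1$ on an interval that is nearly half of the period. Then
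$$
w'=O(N^{-1})\,,\qquad \nabla w'=\chi H''(N\Phi)\,D_\sigma+O(N^{-1})\,.
$$
By~\eqref{WaveError}, the residual changes by $O(N^{-1})$ in $H^1$.

In the interior of $\{\chi=1\}$, the formula for $\nabla w'$ has no error term, and $w'\cdot\nabla\Phi=0$. At $t=T$, fill nearly all of this interior with finitely many disjoint, compactly contained balls. Intersect them with the slabs on which $H''(N\Phi)=\pm1$. The trajectories of $u+w'$ are within $O(N^{-1})$ of those of $u$. So, for large $N$, these pieces remain in the interior of $\{\chi=1\}$ for all $t$, and hence in their slabs. On them, $\nabla(u+w')=A_{\sigma\pm}$. Each sign accounts for nearly half of the volume. This proves the claim.

Now apply Lemma~\ref{LemmaCost} with $k=1$ and let $\eta\to0$. The constants $L_0$, $L_1$ depend on the tree but not on $\eta$, so the residual term disappears. To identify the limits of the integrals, we make the construction separately in finitely many small disjoint balls that nearly fill $\Omega_T$. On each of them and on its image at $t=0$, the function $v$ is nearly constant, and the words $\sigma$ occupy nearly equal volumes. This gives the required inequality.
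\end{proof}

\begin{lemma}\label{LemmaGradient}
A tame $0$-Lyapunov density $g(z_0,z_1)$ does not depend on $z_1$.
\end{lemma}

\begin{proof}
Assume the contrary. By Propositions~\ref{PropTame} and~\ref{PropLimit} and by~\eqref{Scaling}, the functions $g(u,\lambda A)/M_g(1,\lambda)$ converge along a sequence $\lambda\to\infty$ to a $0$-Lyapunov density $h$ such that
$$
\max_Qh=1\,,\qquad h(u,0)=0\,.
$$
Since $\lambda\to\infty$, the limit satisfies~\eqref{Markov} for $r_0\geqslant1$ and all $r_1>0$. For fixed $r_0$, we have $M_h(r_0,r_1)=O(r_1)$ as $r_1\to0$. Hence the Lipschitz constant of $h(u,2^{-n}A)$ on a bounded set is $O(2^{-n})$. By~\eqref{Scaling} and Proposition~\ref{PropLimit},
$$
\tilde h(u,A)=\sum_{n\geqslant0}2^{n/2}\,h(u,2^{-n}A)
$$
is a $0$-Lyapunov density. It satisfies $\tilde h(u,A/2)\leqslant2^{-1/2}\,\tilde h(u,A)$.

Put
$$
\Psi_0(A)=\int_{|u|<1}\tilde h(u,A)\,du\,,\qquad \Psi_{m+1}(A)=\sup_{D\in\Lambda}\frac{\Psi_m(A+D)+\Psi_m(A-D)}{2}\,.
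$$
Thus $\Psi_m(A)\in[0,\infty]$ is the supremum of $2^{-m}\sum_{|\sigma|=m}\Psi_0(A_\sigma)$ over the trees of depth $m$ with root $A$. The function $\Psi_0$ is continuous and not identically zero. Besides,
\begin{align}
\Psi_m(A/2)\leqslant2^{-1/2}\,\Psi_m(A)\,.
\label{Gain}
\end{align}
We prove by induction that every $\Psi_m$ is bounded on bounded sets.

Fix $K>0$ and $\varepsilon=2^{-14}$. Let $|A_*|\leqslant K$ and $D_*\in\Lambda$. Denote by $\omega_*$ and $b_*$ the corresponding vorticities. Let $P$ multiply a plane containing $\omega_*$ and $b_*$ by $\varepsilon/2$, and its normal by $4/\varepsilon^2$. By~\eqref{Impulse}, a short impulse yields a path $A(t)$ and a Kelvin wave with the final values $A_*$, $D_*$ such that
\begin{align}
|A(0)|\leqslant\varepsilon K\,,\qquad |D(0)|\leqslant\varepsilon|D_*|\,.
\label{Contraction}
\end{align}
Equation~\eqref{KelvinB} is linear in $b$ and homogeneous of degree zero in $\xi$. So $T$ and the bounds for $A$, $\dot A$ can be chosen to depend only on $K$.

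For $|c|<2$, let $X(T)=0$, and let $\dot X$ vary linearly from $c/4$ to $c$. Take $\Omega_T=B_\varrho$, where $\varrho=\varrho(K)$ is so small that $|v-\dot X|\leqslant1/2$ on every $\Omega_t$. Apply Lemma~\ref{LemmaTree} to $\tilde h$ and integrate over $|c|<2$. For fixed $x-X$, the final velocities cover the unit ball, while the initial velocities stay in it and have the Jacobian $4^{-3}$ with respect to $c$. Therefore, for any moving tree over $A(t)$, of any depth $n$,
$$
2^{-n}\sum_{|\sigma|=n}\Psi_0\bigl(A_\sigma(T)\bigr)\leqslant64\cdot2^{-n}\sum_{|\sigma|=n}\Psi_0\bigl(A_\sigma(0)\bigr)+C_K\,.
$$
Take $n=m+1$ and $D_\varnothing=D$. Optimizing over the final values of the other branches, we get
\begin{align}
\frac12\sum_\pm\Psi_m(A_*\pm D_*)\leqslant64\cdot\frac12\sum_\pm\Psi_m\bigl(A(0)\pm D(0)\bigr)+C_K\,.
\label{Envelope}
\end{align}
No estimate of the other branches at $t=0$ is needed here, since $\Psi_m$ is a supremum over all of them.

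Suppose that $\Psi_m$ is bounded on bounded sets. Then the supremum $I(s)$ of the left-hand side of~\eqref{Envelope} over $|A_*|\leqslant K$, $|D_*|\leqslant s$ is finite. From~\eqref{Gain}--\eqref{Envelope}, it follows that
$$
I(s)\leqslant64\,\varepsilon^{1/2}I(s)+C_K=\tfrac12\,I(s)+C_K\,.
$$
So $I(s)\leqslant2C_K$ for all $s$, i.e., $\Psi_{m+1}\leqslant2C_K$ for $|A|\leqslant K$. The induction is complete.

The cone $\Lambda$ spans the eight-dimensional space $J_1$. Hence any $A$ is a sum of eight elements of $\Lambda$, and $\Psi_0(A)\leqslant2^8\,\Psi_8(0)$. Thus $\Psi_0$ is bounded on all of $J_1$. But then~\eqref{Gain} gives $\Psi_0(A)\leqslant2^{-n/2}\Psi_0(2^nA)\to0$, whereas $\Psi_0\not\equiv0$.
\end{proof}

\begin{lemma}\label{LemmaVelocity}
A $0$-Lyapunov density $g(z_0)$ equals $\alpha|z_0|^2$ for some $\alpha\geqslant0$.
\end{lemma}

\begin{proof}
Let $V=\curl\psi$, where $\psi$ is a trigonometric polynomial, periodic with respect to some lattice. Denote the mean over a period cell by $\langle\,\cdot\,\rangle$. There are periodic $q$ and $\psi'$ such that $V\cdot\nabla V=\curl\psi'-\nabla q$. Take a nonzero $\chi\geqslant0$ in $C_c^\infty(B_1)$ and put
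$$
w=N^{-1}\curl\bigl(\chi\,\psi(Nx)\bigr)=\chi V(Nx)+O_N(N^{-1})\,.
$$
Then $w\cdot\nabla w=\curl(\chi^2\psi'(Nx))-\nabla(\chi^2q(Nx))+O_N(1)$. Consequently, $\nabla p_w-N\chi^2(\nabla q)(Nx)$ is bounded in $L^2$. Outside $B_2$, it is $O(|x|^{-4})$ uniformly in $N$, so it is also bounded in $L^1$.

Let $\bar c\in\D$ extend a constant vector $c$ from $B_1$. Up to a term bounded in $L^1$, locally uniformly in $c$, the field $E(\bar c+w)$ equals
$$
-(c+w)\cdot\nabla w-N\chi^2(\nabla q)(Nx)\,.
$$
For almost every $c$, the function $g$ is differentiable at $c+w(x)$ for almost all $x$. The transport term contributes the integral of a divergence to~\eqref{Lyap}, and we obtain
$$
\int\chi^2\,\nabla g(c+w)\cdot(\nabla q)(Nx)\,dx\geqslant-C/N\,.
$$
Averaging in $c$ replaces $g$ by its convolution $\tilde g$ with a non-negative mollifier. In the limit $N\to\infty$,
$$
\int\chi^2\,\bigl\langle\nabla\tilde g(c+\chi V)\cdot\nabla q\bigr\rangle\,dx\geqslant0\qquad\text{for all }c\,.
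$$
Replace $(V,q)$ by $(\varepsilon V,\varepsilon^2q)$. The leading term is cubic in $\varepsilon$, and $\varepsilon$ may have either sign. Hence the Hessian of $\tilde g$ at $c$ is orthogonal to the symmetric part $\Pi$ of $\langle V\otimes\nabla q\rangle$.

The matrix $\Pi$ is trace-free, and it need not vanish. Indeed, take
$$
V=(\sin2x_2,\,\sin x_1,\,0)+(2,\,-1,\,0)\sin(x_1+2x_2)\,.
$$
The equation $-\Delta q=\operatorname{tr}(\nabla V)^2$ shows that the coefficient of $\cos(x_1+2x_2)$ in $q$ is $2/5$. Thus $\Pi_{11}=-\langle q\,\partial_1V^1\rangle=-2/5$. The rotations of this $\Pi$ span all symmetric trace-free matrices. So the Hessian of $\tilde g$ is a multiple of the identity at every point.

The multiple is constant, because $\partial_1\partial_2^2\tilde g=\partial_2(\partial_1\partial_2\tilde g)=0$, and similarly for the other indices. Hence $\tilde g$, and then $g$, is a combination of $|z_0|^2$ and an affine function. Since $g\geqslant0=g(0)$, the affine part vanishes.
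\end{proof}

Lemmas~\ref{LemmaHigher}, \ref{LemmaGradient}, and~\ref{LemmaVelocity} add up to

\begin{theorem}\label{TheoEuler}
Every tame $0$-Lyapunov density, of any order, equals $\alpha|u|^2$ for some $\alpha\geqslant0$.
\end{theorem}

\section{\label{Section4}On Lyapunov densities of a viscous fluid}

Theorem~\ref{TheoEuler} describes a viscous Lyapunov density on jets with large Reynolds number $U/(\nu\lambda)$. The symmetry of~\eqref{NS} preserves this number, and the boxes with one fixed Reynolds number exhaust $J^k$. This leads to the main result.

\begin{theorem}\label{TheoNS}
Let $\nu>0$, and let $f$ be a tame $\nu$-Lyapunov density of any order. Then $f$ depends only on $u$ and $\nabla u$, and there are constants $\alpha,C\geqslant0$ such that
$$
\bigl|f(u,A)-\alpha|u|^2\bigr|\leqslant C\alpha\,|A|\qquad\text{for all}\quad u\in\R^3,\ A\in J_1\,.
$$
\end{theorem}

\begin{proof}
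First take $U=1$ and $\lambda\to0$ in~\eqref{Scaling}. By Proposition~\ref{PropLimit}, $f(z_0,0,\ldots,0)$ is a $0$-Lyapunov density. By Lemma~\ref{LemmaVelocity}, it equals $\alpha|z_0|^2$.

Next, put $r=(U,U\lambda,\ldots,U\lambda^k)$. We claim that, for some $K\geqslant1$,
\begin{align}
M_f(r)\leqslant2\alpha U^2\qquad\text{whenever}\quad\lambda\geqslant1\,,\quad U\geqslant K\lambda\,.
\label{BoxBound}
\end{align}
Otherwise, there is a sequence with $\lambda\geqslant1$, $U/\lambda\to\infty$, and $M_f(r)>2\alpha U^2$. Along a subsequence, $f_r/M_f(r)$ converges to a tame density $g$ with $\max_Qg=1$. By~\eqref{Scaling} and Proposition~\ref{PropLimit}, $g$ is $0$-Lyapunov. Theorem~\ref{TheoEuler} gives $g=|z_0|^2$. On the other hand,
$$
g(z_0,0,\ldots,0)=\lim\frac{\alpha U^2|z_0|^2}{M_f(r)}\leqslant\frac{|z_0|^2}{2}\,.
$$
This contradiction proves~\eqref{BoxBound}.

Finally, fix $z\in J^k$ and take $U=K\lambda$, so that $r_j=K\lambda^{j+1}$. For large $\lambda$, we have $|z_j|\leqslant r_j$ for all $j$. By~\eqref{Markov} and~\eqref{BoxBound},
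$$
|f(z)-f(z_0,z_1,0,\ldots,0)|\leqslant2\kappa\alpha K^2\lambda^2\,\max_{j\geqslant2}\frac{|z_j|}{K\lambda^{j+1}}\,.
$$
The right-hand side tends to zero as $\lambda\to\infty$. So $f=f(z_0,z_1)$. In the same way, $|f(z_0,z_1)-f(z_0,0)|\leqslant2\kappa K\alpha|z_1|$.
\end{proof}

Put $u_\lambda(x)=\lambda u(\lambda x)$. We call a norm $\|\cdot\|_*$ on $\D$ \emph{critical or subcritical} if $\|u_\lambda\|_*\geqslant c\|u\|_*$ for some $c>0$, all $u\in\D$, and all sufficiently large $\lambda$ (depending on $u$). The norms of $L^s$, $s\geqslant3$, and $\dot H^s$, $s\geqslant1/2$, are of this kind.

\begin{corollary}
Let $F$ be the integral of a tame $\nu$-Lyapunov density. For every $\varepsilon>0$, the set $\{u\in\D\colon F[u]\leqslant\varepsilon\}$ is unbounded in every critical or subcritical norm.
\end{corollary}

\begin{proof}
By Theorems~\ref{TheoEuler} and~\ref{TheoNS}, $F[u_\lambda]\leqslant C\lambda^{-1}\int(|u|^2+|\nabla u|)\,dx$. Take $u$ with a large norm and let $\lambda\to\infty$.
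\end{proof}

\begin{example}
The term $|A|$ in Theorem~\ref{TheoNS} cannot be dropped. Following~\cite{Constantin}, apply Kato's inequality to the equation for $\omega=\curl u$. This gives
$$
\frac{d}{dt}\int|\omega|\,dx\leqslant\int|\nabla u|\,|\omega|\,dx\leqslant\|\nabla u\|_{L^2}^2=-\frac{1}{2\nu}\,\frac{d}{dt}\int|u|^2\,dx\,.
$$
Hence the tame density~\eqref{Const} is $\nu$-Lyapunov. It has the largest growth in $u$ and in $\nabla u$ that the theorem permits.
\end{example}

\subsection{Densities with weights}

A supercritical density can still produce a critical quantity if it is integrated against a weight that concentrates as $t$ increases. This is how Struwe's formula for the harmonic map flow works~\cite{Struwe}. The next theorem excludes formulae of this type for~\eqref{NS}.

\begin{theorem}\label{TheoWeights}
Let $f_1,\ldots,f_m$ be nonzero tame densities. Let $\phi_i\geqslant0$ be bounded Lipschitz functions on $[0,1]\times\R^3$ such that each $\phi_i(0,\cdot)$ is not identically zero and tends to zero at infinity. Then, for any $\nu\geqslant0$, the functional
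$$
F_t[u]=\sum_{i=1}^m\int\phi_i(t,x)\,f_i(j^ku)\,dx
$$
fails to be non-increasing along some classical solution of~\eqref{NS} on a subinterval of $[0,1]$.
\end{theorem}

\begin{proof}
Assume that $F_t$ is non-increasing along all such solutions. Then~\eqref{Lyap} holds for each $t<1$, with the numerator $F_{t+\tau}[u+\tau\N_\nu(u)]-F_t[u]$. The proof of Proposition~\ref{PropLimit} applies without change to densities that depend on $t$ and $x$, provided that their Lipschitz bounds in $z$ are uniform in $(t,x)$.

Substitute $u=Uv(Ut,x)$, divide by $\sum_iM_{f_i}(U,\ldots,U)$, and let $U\to\infty$ along a suitable sequence. We obtain an $x$-dependent $0$-Lyapunov density
$$
g(x,z)=\sum_i\phi_i(0,x)\,g_i(z)\,,
$$
where the $g_i$ are tame and not all zero.

Suppose that some $g_i$ depends on derivatives. Then $\sum_iM_{g_i}(1,\lambda,\ldots,\lambda^k)\to\infty$ as $\lambda\to\infty$. Substitute $u(x)=v(\lambda(x-x_0))$ and divide by this sum. Along a sequence independent of $x_0$, the limit is a tame $0$-Lyapunov density $\sum_i\phi_i(0,x_0)\,h_i$. Here the $h_i$ are not all zero, and they vanish for $z_1=\ldots=z_k=0$. For a suitable $x_0$, this contradicts Theorem~\ref{TheoEuler}.

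So $g=g(x,z_0)$. The same substitution without division, together with Lemma~\ref{LemmaVelocity}, gives $g=\alpha(x)|z_0|^2$. The function $\alpha$ is Lipschitz, is not identically zero, and tends to zero at infinity. Now~\eqref{Lyap} reads
$$
\int(u\cdot\nabla\alpha)\bigl(|u|^2+2p_u\bigr)\,dx\leqslant0\,,\qquad u\in\D\,.
$$
Take for $u$ the field~\eqref{Wave} with $v=0$, $\delta=1$, $\chi\geqslant0$, and a profile such that $(H')^3$ has positive mean. By~\eqref{WaveError}, $p_u$ is bounded in $H^1$, while $u$ tends weakly to zero as $N\to\infty$. Hence the pressure term disappears in the limit, and $\int\chi^3\,a\cdot\nabla\alpha\,dx\leqslant0$. Since $a$ and $\chi$ are arbitrary, $\alpha$ is constant. This is a contradiction.
\end{proof}

\section{Conclusion}

Among integrals of tame non-negative densities, the Navier--Stokes equations have no monotone quantity that scales better than the energy. Neither higher derivatives, nor a special dependence on the geometry of the strain and the vorticity, nor decaying weights change this.

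A critical monotone quantity, if one exists, must therefore be nonlocal or have a density that changes sign or is not tame. We do not exclude these possibilities. Densities that contain the pressure seem to be the natural next case. For them, Lemma~\ref{LemmaCost} is not available, because the auxiliary fields that steer the affine flow change the value of the density inside the ball.

\appendix

\section{Harmonic functions as mean pressures}\label{App:A}

\begin{lemma}\label{LemmaPressure}
Let $\varphi$ belong to a bounded subset of a finite-dimensional space of harmonic functions on $B_{6R}$. Then there is a random field $Y\in\D$, supported in $5R/2\leqslant|x|\leqslant11R/2$, such that $Y$ and $-Y$ have the same law and the mean of $p_Y$ equals $\varphi$ on $B_{2R}$. The derivatives of $Y$ of each order are bounded by a constant that depends only on the order, $R$, and the subset.
\end{lemma}

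\begin{proof}
Let $\zeta\in C_c^\infty(B_{5R})$ equal $1$ near $\overline B_{3R}$. The function $q=-\Delta(\zeta\varphi)$ has compact support in the connected shell $\mathcal{U}=\{3R<|x|<5R\}$. Its integrals against $1,x_1,x_2,x_3$ vanish.

A function in $C_c^\infty(\mathcal{U})$ with zero integral is the divergence of a field in $C_c^\infty(\mathcal{U})$. Hence $q=\partial_iV^i$, where $\int V^i=-\int x_iq=0$. Applying the same fact to each $V^i$, we get $q=\partial_i\partial_l\Sigma^{il}$ with $\Sigma^{il}\in C_c^\infty(\mathcal{U})$. Using a basis, we can choose $\Sigma$ to depend linearly on $\varphi$. Since $\zeta\varphi=\Gamma*q$,
\begin{align}
\varphi(x)=\int_{\mathcal{U}}\Sigma^{il}(y)\,\partial_i\partial_l\Gamma(x-y)\,dy\,,\qquad x\in B_{2R}\,.
\label{Quadrupoles}
\end{align}

The quadrupoles $\partial_i\partial_l\Gamma$ span an irreducible five-dimensional representation of $SO(3)$. Equip it with an invariant inner product $(\cdot\,,\cdot)$. Take a nonzero field $Y_0=(\partial_2\psi,-\partial_1\psi,0)$ with $\psi\in C_c^\infty(B_{R/2})$. For $|x|>R/2$, the multipole expansion of $p_{Y_0}$ begins with the quadrupole
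$$
p_2=\Bigl(\int Y_0^iY_0^l\,dx\Bigr)\,\partial_i\partial_l\Gamma\,.
$$
It is nonzero, because the matrix in parentheses is not scalar.

For $y\in\mathcal{U}$ and $O\in SO(3)$, put
$$
m(y,O)=\frac{5\,\bigl(\Sigma^{il}(y)\,\partial_i\partial_l\Gamma,\;Op_2\bigr)}{(p_2,\,p_2)}\,.
$$
Let $dO$ be the Haar probability measure. By the Schur orthogonality relations, for $|x|>R/2$,
$$
\int m(y,O)\,p_{OY_0}\,dO=\Sigma^{il}(y)\,\partial_i\partial_l\Gamma\,,\qquad \int p_{OY_0}\,dO=0\,,\qquad \int m(y,O)\,dO=0\,.
$$
Here $OY_0$ denotes the rotated field. Choose $K>\sup|m|$. Let $(y,O)$ have the law $(m+K)\,dy\,dO/(K|\mathcal{U}|)$, and put
$$
Y(x)=\pm\sqrt{K|\mathcal{U}|}\;(OY_0)(x-y)
$$
with an independent symmetric sign. By~\eqref{Quadrupoles}, this field has the required properties.
\end{proof}

\section{Monotonicity and the condition~\texorpdfstring{\eqref{Lyap}}{(2.2)}}\label{App:B}

\head{Solutions on $\R^3$.} For $\nu\geqslant0$ and data in $\D$, the system~\eqref{NS} has a local solution that is continuous in time with values in every $H^m$~\cite[Chapter~3]{MB}. Then $u\otimes u$ is continuous with values in every $W^{m,1}$.

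Split $\Gamma$ into a compactly supported integrable function and a smooth function with integrable third derivatives. It follows that $u\otimes u\mapsto E(u)$ is bounded from $W^{m+3,1}$ to $W^{m,1}$. By Duhamel's formula, $u$ is continuously differentiable in time with values in every $W^{m,1}$. In particular,
$$
\|u(\tau)-u(0)-\tau\N_\nu(u(0))\|=o(\tau)\,.
$$
Hence the monotonicity of $F$ implies~\eqref{Lyap}.

\head{Periodic solutions.} Periodize a field $u\in\D$ with a period $\ell$ so large that the copies of its support are disjoint. The initial time derivative of the corresponding periodic solution is the periodization of $\N_\nu(u)$. Since $j^k\N_\nu(u)=O(|x|^{-4})$, the difference quotients for a period cell and for $\R^3$ differ by $O(\ell^{-1})$. So monotonicity for all periods also implies~\eqref{Lyap}.

\head{Approximation of $E(u)$.} Outside a ball containing the support of $u$, the field $E=E(u)$ is the curl of
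$$
\psi(x)=x\times\int_1^\infty sE(sx)\,ds\,,\qquad \nabla^j\psi=O(|x|^{-3-j})\,.
$$
Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For large $\varrho$, the field $h=E-\curl\bigl((1-\zeta(x/\varrho))\,\psi\bigr)$ belongs to $\D$, and $\|h-E\|=O(\varrho^{-1})$. This is the approximation used in Proposition~\ref{PropLimit}.

\end{document}
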